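\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Df}{\D_{\mathsf f}}
\newcommand{\MT}{\mathbf{T}}
\newcommand{\DfT}{\D_{\mathsf f}^{\MT}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hatE}{\widehat{\E}}
\newcommand{\hatT}{\widehat{\MT}}
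\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\monoto}{\rightarrowtail}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Perm}{Perm}

\title{Reiterman's Theorem for Arbitrary Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monad, pseudovariety, profinite equation, nominal set}

\begin{document}

\begin{abstract}
Reiterman's theorem describes pseudovarieties of finite algebras by profinite
equations. Ad\'amek, Chen, Milius and Urbat extended it to quotient-preserving
monads on complete categories with enough projectives and a profinite
factorization system. We replace all of these hypotheses by one condition on
the finite objects: their quotients are stable under pullback, except possibly
over subobjects of the terminal object. Under this condition the theorem holds
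for every monad. If the base category has products, the condition is also
necessary. We further characterize pseudovarieties of orbit-finite nominal
monoids and of finite quantitative algebras in terms of implicit operations.
\end{abstract}

\maketitle

\section{Introduction}

The study of equational axiomatizability begins with Birkhoff's HSP
theorem~\cite{Birkhoff}, which identifies the equational classes of algebras
with the classes closed under products, subalgebras and quotients. Automata
theory is concerned with finite algebras, and therefore with
\emph{pseudovarieties}, for which only finite products are admitted. Ordinary
equations are too weak to describe these. The finite aperiodic monoids, for
example, have no nontrivial equation in common. Reiterman~\cite{Reiterman}
restored the correspondence by allowing equations between profinite terms or,
equivalently, between implicit operations.

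Ad\'amek, Chen, Milius and Urbat~\cite{ACMU} lifted this result to algebras for
a monad $\MT$ on a category $\D$, equipped with a proper factorization system
and a subcategory $\Df$ of ``finite'' objects. Their main theorem
\cite[Thm.~4.20]{ACMU} states that the pseudovarieties of finite
$\MT$-algebras are the classes presentable by profinite equations, provided
that
\begin{enumerate}
\item[(H1)] $\D$ is complete and each finite object is a quotient of a
  projective object of $\D$;
\item[(H2)] cofiltered limits in $\D$ of quotients between finite objects are
  quotients;
\item[(H3)] $\MT$ preserves quotients.
\end{enumerate}
Each hypothesis excludes natural examples. Nominal sets, with the orbit-finite
ones as finite objects, violate (H1) and (H2). Abelian groups, with the
finitely generated ones as finite objects, violate (H2). Monads describing
partial operations typically violate (H3).

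In this paper we determine exactly what is required of the base category. Call
a finite object \emph{trivial} if it is a subobject of the terminal object.
Call the quotients of $\Df$ \emph{almost stable} if they are stable under
pullback along all morphisms of $\Df$ with nontrivial domain. Our main result
(Theorem~\ref{thm:main}) is the following.

\medskip\noindent\textbf{Reiterman Theorem for Arbitrary Monads.}
If the quotients of $\Df$ are almost stable, then for every monad $\MT$ on $\D$
the pseudovarieties of finite $\MT$-algebras are precisely the classes
presentable by profinite equations. If they are not almost stable and $\D$ has
products, then this fails for some monad.

\medskip\noindent
Hypothesis (H1) implies stability, and so does regularity of $\Df$. Hypotheses
(H2) and (H3) are dropped altogether. The theorem rests on a description of the
equational classes that needs no stability either (Theorem~\ref{thm:general}).

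As in \cite{ACMU}, a profinite equation is a morphism out of a free profinite
algebra. We ask its object of variables to be projective only with respect to
quotients between \emph{finite} objects, and we ask the morphism to be dense
rather than a quotient. Under (H1)--(H3) our proof produces equations in the
original sense, so the theorem of \cite{ACMU} is recovered
(Remark~\ref{rem:compare}). In general, undoing either adjustment makes the
theorem false (Examples~\ref{ex:nominal} and~\ref{ex:partial}).

Finally, we turn to syntax. If $\Df$ is regular and images of homomorphisms are
subalgebras, then pairs of profinite terms suffice. For orbit-finite nominal
monoids, we show that the pseudovarieties are the classes defined by equations
between implicit operations in Reiterman's original sense. For finite
quantitative algebras they are the classes defined by conditions
$d(s,t)\le\varepsilon$ and $d(s,t)<\varepsilon$, and the strict ones cannot be
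omitted.

\medskip\noindent\textbf{Related work.}
The closest earlier work is \cite{ACMU}, which extends \cite{CAMU} and the
theorem of Pin and Weil~\cite{PW} for first-order structures.
Blumensath~\cite{Blumensath} treats ordered algebras with infinitely many
sorts. Equations as morphisms, and the pattern of the proof of
Theorem~\ref{thm:general}, go back to Banaschewski and Herrlich~\cite{BH}.
Milius and Urbat~\cite{MU} cope with a lack of projectives by fixing a class of
objects of variables and admitting only those quotients along which these
objects lift. For nominal monoids, the known equational theorems likewise
concern restricted quotients: support-reflecting ones in \cite{UM} and
multiplicatively support-reflecting ones in \cite[Thm.~6.8]{BMU}. They thus
describe larger families of classes, whereas our Corollary~\ref{cor:nominal}
singles out the classes closed under all quotients. Birkhoff theorems for
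monads that need not preserve quotients, such as those of Manes~\cite{Manes}
and Kawase~\cite{Kawase}, use closure under split or locally split quotients.

Weakly projective pro-objects and their transfinite construction are due to
Barr~\cite{Barr}, in the case of regular categories. He also observed that
projective pro-objects may be lacking. We take the name from
Stefanich~\cite{Stefanich}. The monad in our proof of necessity is a variant of
the double dualization monad (cf.~Kock~\cite{Kock}). We are not aware of an
earlier necessary and sufficient condition on the base category for Reiterman's
theorem.

\section{Weakly Projective Objects}\label{sec:proj}

This section fixes the setting and constructs the objects that will serve as
variables.

\begin{assumption}\label{asm:main}
Throughout, $\D$ is a locally small category and $\Df$ is an essentially small
full subcategory, whose objects we call \emph{finite}. We assume that $\Df$ has
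finite limits, that the inclusion into $\D$ preserves them, and that $\Df$
carries a proper factorization system $(\E,\M)$. Members of $\E$ are called
\emph{quotients} ($\epito$) and members of $\M$ \emph{subobjects} ($\monoto$).
No factorization system on $\D$ is required.
\end{assumption}

\begin{rem}\label{rem:fs}
Properness means that $\E$ consists of epimorphisms and $\M$ of monomorphisms
of $\Df$. We use the following standard facts \cite[Sec.~14]{AHS}. The class
$\M$ is stable under pullback and contains all equalizers. If $g\cdot f\in\E$
then $g\in\E$, and if $g\cdot f\in\M$ then $f\in\M$. Since the inclusion
preserves pullbacks, members of $\M$ are also monic in $\D$.
\end{rem}

\begin{notation}
For an essentially small category $\C$ with finite limits, $\Pro\C$ is the dual
of the category of finite-limit-preserving functors $\C\to\Set$. Thus every
such functor has the form $\Pro\C(X,-)$ for an object $X$ of $\Pro\C$. We
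regard $\C$ as a full subcategory and recall three facts (see \cite[Ch.~1]{AR}
for their duals).
\begin{enumerate}
\item[(P1)] $\Pro\C$ is complete, and the inclusion of $\C$ preserves finite
  limits.
\item[(P2)] Every object is a codirected limit of objects of $\C$. Every
  morphism is a codirected limit, in the arrow category, of morphisms of $\C$.
\item[(P3)] For $A\in\C$ and every cofiltered diagram $(X_i)$ in $\Pro\C$, the
  canonical map $\operatorname{colim}_i\Pro\C(X_i,A)\to\Pro\C(\lim_iX_i,A)$ is
  bijective.
\end{enumerate}
Following \cite{ACMU}, we write $\hatE$ for the class of morphisms of $\Pro\Df$
that are cofiltered limits of members of $\E$.
\end{notation}

\begin{defn}
A finite object $A$ is \emph{trivial} if $A\to1$ lies in $\M$. The class $\E$
is \emph{stable} if the pullback of a quotient along any morphism of $\Df$ is a
quotient. It is \emph{almost stable} if this holds for pullbacks along
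morphisms with nontrivial domain.
\end{defn}

\begin{expl}\label{ex:stable}
\begin{enumerate}
\item In the setting of \cite{ACMU}, hypothesis (H1) implies stability. Let
  $e'\colon B'\to C$ be the pullback of $e\colon B\epito A$ along
  $f\colon C\to A$, and let $q\colon P\epito C$ be a quotient in $\D$ with $P$
  projective. Then $f\cdot q$ factorizes through $e$. Hence $q$ factorizes
  through $e'$, and $e'$ is a quotient.
\item If $\Df$ is regular, its regular epimorphisms are stable. Examples are
  orbit-finite nominal sets, finitely generated modules over a Noetherian ring,
  and semialgebraic sets with semialgebraic maps.
\item Let $\Df$ be a class of first-order structures closed under finite
  products and substructures, with the system of surjections and embeddings.
  Then $\E$ is stable, whatever the number of sorts and relation symbols.
\item The strong epimorphisms of finite posets are not almost stable. Gluing
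  two $2$-chains gives a strong epimorphism onto $0<1<2$. Its pullback to the
  subchain $0<2$ is a bijection with discrete domain, so it is not strong.
\item Let $\Df$ be the boolean lattice $\{0,a,b,1\}$. Let $\E$ consist of the
  identities and $b\to1$, and let $\M$ consist of all morphisms except $b\to1$.
  The only nontrivial object is $b$, and $\E$ is almost stable. It is not
  stable, since $0\to a$ is a pullback of $b\to1$.
\end{enumerate}
\end{expl}

\begin{defn}
The class of \emph{covers} is the smallest class of morphisms of $\Df$ that
contains $\E$, is closed under composition and pullback, and has the
cancellation property: if $g\cdot f$ is a cover, so is $g$.
\end{defn}

\begin{lem}\label{lem:covers}
The class $\E$ is almost stable iff every cover with nontrivial codomain lies
in $\E$.
\end{lem}

\begin{proof}
The \emph{if} part holds because pullbacks of quotients are covers. Conversely,
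let $\E$ be almost stable. Let $\mathcal N$ be the class of morphisms whose
pullbacks along morphisms with nontrivial domain all lie in $\E$. It contains
$\E$, is closed under pullback, and has the cancellation property by
Remark~\ref{rem:fs}.

To see that $\mathcal N$ is closed under composition, let $g,f\in\mathcal N$ be
composable. Write the pullback of $g\cdot f$ along a morphism with nontrivial
domain $C$ as $g'\cdot f'$, where $g'\colon C'\to C$ and $f'$ are pullbacks of
$g$ and $f$. Then $g'\in\E$. If $C'$ were trivial, Remark~\ref{rem:fs} would
give $g'\in\M$, so $g'$ would be invertible and $C$ trivial. Hence $C'$ is
nontrivial, so $f'\in\E$ and $g'\cdot f'\in\E$.

Thus $\mathcal N$ contains all covers. Pulling back along identities proves the
claim.
\end{proof}

\begin{defn}
\begin{enumerate}
\item An object $X$ of $\Pro\Df$ is \emph{weakly projective} if for every
  $e\colon B\epito A$ in $\E$, each morphism $X\to A$ factorizes through $e$.
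\item A morphism $a\colon X\to A$ of $\Pro\Df$ with $A$ finite is a
  \emph{pro-cover} of $A$ if every morphism $B\to A$ of $\Df$ through which $a$
  factorizes is a cover.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:lift}
Every cover is a pro-cover, by cancellation. If $X$ is weakly projective, then
$\Pro\Df(X,-)$ sends all covers to surjections. Indeed, this functor preserves
pullbacks, so the morphisms that it sends to surjections have the three closure
properties defining covers.
\end{rem}

We now adapt Barr's construction \cite{Barr}. No stability is assumed.

\begin{prop}\label{prop:resolution}
Every finite object $A$ has a pro-cover with weakly projective domain.
\end{prop}

\begin{proof}
(1) \emph{Let $(X_i)$ be a codirected diagram in $\Pro\Df$ with compatible
pro-covers $a_i\colon X_i\to A$. Then the induced morphism
$a\colon\lim X_i\to A$ is a pro-cover.} Suppose that $a=h\cdot b$ with
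$h\colon B\to A$ in $\Df$. By (P3), $b$ is induced by some
$b_i\colon X_i\to B$. By (P3) again, we can choose $i$ so that
$a_i=h\cdot b_i$. Hence $h$ is a cover.

(2) \emph{Let $a\colon X\to A$ be a pro-cover, and let $p\colon X'\to X$ be the
pullback of some $e\colon C'\epito C$ in $\E$ along a morphism
$x\colon X\to C$. Then $a\cdot p$ is a pro-cover.} Write $X$ as a codirected
limit of finite objects $X_i$. By (P3), after restricting to the indices below
a suitable one, $a$ and $x$ are induced by compatible families
$a_i\colon X_i\to A$ and $x_i\colon X_i\to C$. Each $a_i$ is a cover because
$a$ factorizes through it. Let $p_i\colon X_i'\to X_i$ be the pullback of $e$
along $x_i$. Then $X'=\lim X_i'$, and $a\cdot p$ is induced by the covers
$a_i\cdot p_i$. Now apply~(1).

(3) Given a pro-cover $X\to A$, enumerate up to isomorphism all pairs
$(x_\xi\colon X\to C_\xi,\ e_\xi\colon C'_\xi\epito C_\xi)$ with $e_\xi\in\E$,
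where $\xi<\lambda$. Put $Y_0=X$, let $Y_{\xi+1}\to Y_\xi$ be the pullback of
$e_\xi$ along $Y_\xi\to X\to C_\xi$, and take limits at limit ordinals. Put
$X^+=Y_\lambda$. By (1) and (2), the composite $X^+\to X\to A$ is a pro-cover.
By construction, each composite $X^+\to X\to C_\xi$ factorizes through $e_\xi$.

(4) Starting with the pro-cover $\id_A$, put $X_0=A$, $X_{n+1}=X_n^+$ and
$X=\lim_nX_n$. Then $X\to A$ is a pro-cover by (1). Every morphism from $X$ to
a finite object $C$ factorizes through some $X_n$, and therefore, by (3),
through every quotient $C'\epito C$. Thus $X$ is weakly projective.
\end{proof}

\section{Profinite Equations}\label{sec:equations}

In this section $\MT=(T,\mu,\eta)$ is an arbitrary monad on $\D$. We introduce
profinite equations and determine the classes that they present, using nothing
beyond Assumption~\ref{asm:main}.

Let $\DfT$ be the category of \emph{finite algebras}, i.e.\ $\MT$-algebras with
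finite carrier. It is essentially small and has finite limits, created by the
forgetful functor to $\Df$. \emph{Quotient algebras} and \emph{subalgebras} are
given by homomorphisms lying in $\E$ and $\M$, respectively.

\begin{defn}
A class $\V$ of finite algebras is a \emph{pseudovariety} if it is closed under
finite products, subalgebras and quotient algebras. It is \emph{closed under
covers} if $A\in\V$ whenever some homomorphism $B\to A$ with $B\in\V$ is a
cover.
\end{defn}

\begin{notation}\label{not:free}
For $X\in\Pro\Df$, the functor $\DfT\to\Set$ given by
$(A,\alpha)\mapsto\Pro\Df(X,A)$ preserves finite limits. It therefore defines
an object $FX$ of $\Pro\DfT$, the \emph{free profinite algebra} on $X$. For a
finite algebra $A$, the morphisms $a\colon X\to A$ of $\Pro\Df$ correspond
bijectively to the morphisms $a^\#\colon FX\to A$ of $\Pro\DfT$, and
\[
  h\cdot a^\#=(h\cdot a)^\#
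  \qquad\text{for every homomorphism $h\colon A\to B$ of finite algebras.}
\]
The forgetful functor extends to a functor $\Pro\DfT\to\Pro\Df$ preserving
cofiltered limits, whose values we call \emph{underlying} objects and
morphisms. The morphisms $a^\#$ form a cofiltered limit cone. Hence the
underlying object of $FX$ is $\widehat TX$, where $\hatT$ is the
\emph{profinite monad}, i.e.\ the codensity monad of $\DfT\to\Pro\Df$; see
\cite[Constr.~4.6]{ACMU}.
\end{notation}

\begin{defn}\label{def:equation}
\begin{enumerate}
\item A morphism $e\colon Y\to Q$ of $\Pro\DfT$ is \emph{dense} if it has
  diagonal fill-ins against subalgebras of finite algebras: whenever
  $m\cdot u=v\cdot e$ with $m\colon A\monoto B$ in $\DfT$, there is
  $d\colon Q\to A$ with $d\cdot e=u$ and $m\cdot d=v$.
\item A \emph{profinite equation} over a weakly projective object $X$ is a
  dense morphism $e\colon FX\to Q$. A finite algebra $A$ \emph{satisfies} it if
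  every morphism $FX\to A$ factorizes through $e$. A family of equations
  \emph{presents} the class of all finite algebras satisfying each of them.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:general}
Let $\Var$ be a class of weakly projective objects such that every finite
object has a pro-cover with domain in $\Var$. For every class $\V$ of finite
algebras, the following are equivalent:
\begin{enumerate}
\item $\V$ is presentable by profinite equations;
\item $\V$ is closed under finite products, subalgebras and covers;
\item $\V$ is presentable by profinite equations over objects of $\Var$.
\end{enumerate}
\end{thm}

By Proposition~\ref{prop:resolution}, such a class $\Var$ always exists.

\begin{proof}
The implication (3)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(2). It suffices to consider a single equation
$e\colon FX\to Q$. A morphism into a finite product factorizes through $e$ if
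all of its components do. Next let $B$ satisfy $e$. If $m\colon A\monoto B$ is
a subalgebra and $u\colon FX\to A$, then $m\cdot u$ factorizes through $e$, and
so does $u$ by density. If a homomorphism $q\colon B\to A$ is a cover and
$a\colon X\to A$, then $a=q\cdot b$ for some $b$ by Remark~\ref{rem:lift}.
Hence $a^\#=q\cdot b^\#$ factorizes through $e$.

(2)$\Rightarrow$(3). Fix $X\in\Var$. Let $I$ be the category of pairs $(B,b)$
with $B\in\V$ and $b\colon X\to B$, whose morphisms $(B,b)\to(B',b')$ are the
homomorphisms $h$ with $h\cdot b=b'$. Since equalizers are subalgebras, $\V$ is
closed under finite limits. Hence $I$ has finite limits and is cofiltered. Let
$p_b\colon Q_X\to B$ be the limit cone in $\Pro\DfT$ of the diagram
$(B,b)\mapsto B$, and define
\[
  e_X\colon FX\to Q_X\qquad\text{by}\qquad p_b\cdot e_X=b^\#.
\]

(a) \emph{The morphism $e_X$ is dense.} Let $m\cdot u=v\cdot e_X$, where
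$m\colon A\monoto A'$ is a subalgebra. By (P3) we have $v=h\cdot p_b$ for some
$(B,b)\in I$ and some homomorphism $h\colon B\to A'$. Form the pullback $B_0$
of $m$ and $h$, with projections $n\colon B_0\monoto B$ and $w\colon B_0\to A$.
Then $B_0\in\V$. Since $m\cdot u=h\cdot b^\#$, property (P1) yields
$b_0\colon X\to B_0$ with $n\cdot b_0=b$ and $w\cdot b_0^\#=u$. In particular,
$n$ is a morphism of $I$. For $d=w\cdot p_{b_0}$ we obtain
\[
  d\cdot e_X=w\cdot b_0^\#=u,\qquad
  m\cdot d=h\cdot n\cdot p_{b_0}=h\cdot p_b=v.
\]

(b) \emph{Every $B\in\V$ satisfies $e_X$.} This is the equality
$b^\#=p_b\cdot e_X$.

(c) \emph{A finite algebra $A$ satisfying $e_X$ for all $X\in\Var$ lies in
$\V$.} Choose a pro-cover $a\colon X\to A$ with $X\in\Var$, and write
$a^\#=v\cdot e_X$. By (P3), $v=h\cdot p_b$ for a homomorphism $h\colon B\to A$
with $B\in\V$. Then $a^\#=h\cdot b^\#$, so $a=h\cdot b$. Thus $h$ is a cover
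and $A\in\V$.
\end{proof}

We say that $\MT$ \emph{has images} if every homomorphism of finite algebras is
the composite of a homomorphism in $\E$ followed by one in $\M$. Diagonal
fill-ins are then homomorphisms, because $\M$ consists of monomorphisms, so
$(\E,\M)$ lifts to $\DfT$. This is the case in the setting of
\cite[Rem.~4.2]{ACMU}. For such monads, our equations are quotients:

\begin{lem}\label{lem:dense}
If $\MT$ has images, every dense morphism $e\colon Y\to Q$ is a codirected
limit of homomorphisms lying in $\E$. In particular, its underlying morphism
lies in $\hatE$.
\end{lem}

\begin{proof}
By (P2), $e$ is a codirected limit of homomorphisms $g_i\colon Y_i\to Q_i$ of
finite algebras, with projections $y_i\colon Y\to Y_i$ and
$q_i\colon Q\to Q_i$. Factorize $g_i$ as $e_i\colon Y_i\epito C_i$ followed by
$m_i\colon C_i\monoto Q_i$. By diagonal fill-in the $C_i$ form a diagram, and
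$e=m\cdot e'$ for $m=\lim m_i$ and $e'=\lim e_i$. Since
$m_i\cdot e_i\cdot y_i=q_i\cdot e$, density gives $d_i\colon Q\to C_i$ with
$m_i\cdot d_i=q_i$. The $d_i$ form a cone because the $m_i$ are monic, and the
induced morphism $d$ satisfies $m\cdot d=\id$. As a limit of monomorphisms, $m$
is monic. Hence it is invertible.
\end{proof}

\section{Stable Quotients}\label{sec:main}

We now come to the main result.

\begin{thm}[Reiterman Theorem for Arbitrary Monads]\label{thm:main}
Consider the following statements:
\begin{enumerate}
\item $\E$ is almost stable.
\item For every monad $\MT$ on $\D$, the pseudovarieties of finite
  $\MT$-algebras are precisely the classes presentable by profinite equations.
\end{enumerate}
Then \textup{(1)} implies \textup{(2)}. If $\D$ has small products, the two
statements are equivalent.
\end{thm}

For necessity we need a monad that detects a given proper subobject. A
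subobject can be an epimorphism, so it need not be possible to cut it out by an
equation between two operations. We use homomorphisms into a fixed algebra
instead.

\begin{construction}\label{con:monad}
Let $\D$ have small products, and let $m\colon K\monoto A$ lie in $\M$. Call a
morphism of $\D$ with codomain $A$ \emph{low} if it factorizes through $m$. For
$X\in\D$ put
\[
  TX=\prod_{f\colon X\to A}A_f,\qquad
  A_f=\begin{cases}K&\text{if $f$ is low,}\\ A&\text{otherwise.}\end{cases}
\]
Let $\pi_f\colon TX\to A$ be the projection at $f$, followed by $m$ if $f$ is
low. Since $m$ is monic, a morphism $x\colon Z\to TX$ is the same as a family
of morphisms $\pi_f\cdot x\colon Z\to A$ whose $f$-th member is low whenever
$f$ is low. We may thus define $Tk$ for $k\colon X\to Y$, as well as $\eta_X$
and $\mu_X$, by
\[
  \pi_g\cdot Tk=\pi_{g\cdot k},\qquad
  \pi_f\cdot\eta_X=f,\qquad
  \pi_f\cdot\mu_X=\pi_{\pi_f}.
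\]
Functoriality and naturality follow by composing with the projections. Composed
with $\pi_f$, both $\mu\cdot\eta T$ and $\mu\cdot T\eta$ give $\pi_f$, while
both $\mu\cdot\mu T$ and $\mu\cdot T\mu$ give $\pi_{\pi_{\pi_f}}$. So $\MT$ is
a monad.

The same formulas show that $(A,\pi_{\id})$ is an algebra, and that for every
algebra $(B,\beta)$,
\begin{equation}\label{eq:hom}
  h\colon B\to A\text{ is a homomorphism}
  \quad\text{iff}\quad h\cdot\beta=\pi_h.
\end{equation}
Define $\kappa\colon TK\to K$ by $m\cdot\kappa=\pi_m$. Then
$m\cdot\kappa\cdot\eta_K=m$ and
$m\cdot\kappa\cdot\mu_K=\pi_{\pi_m}=m\cdot\kappa\cdot T\kappa$. Hence
$(K,\kappa)$ is an algebra, and $m$ is a homomorphism by \eqref{eq:hom}.
\end{construction}

\begin{lem}\label{lem:separate}
For every algebra $(B,\beta)$ of this monad, the homomorphisms $B\to A$ are
jointly monic in $\D$.
\end{lem}

\begin{proof}
Let $b,b'\colon Z\to B$ be merged by all homomorphisms $B\to A$. Define
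$z\colon Z\to TTB$ by specifying, for each $k\colon TB\to A$,
\[
  \pi_k\cdot z=\begin{cases}
    k\cdot\eta_B\cdot b'&\text{if $k$ factorizes through $\beta$,}\\
    k\cdot\eta_B\cdot b&\text{otherwise.}
  \end{cases}
\]
This is legitimate, as both values are low if $k$ is. Let $f\colon B\to A$.
First,
\[
  \pi_f\cdot T\beta\cdot z=\pi_{f\cdot\beta}\cdot z
  =f\cdot\beta\cdot\eta_B\cdot b'=f\cdot b'.
\]
Second, we claim that $\pi_f\cdot\mu_B\cdot z=\pi_{\pi_f}\cdot z$ equals
$f\cdot b$. This is clear unless $\pi_f=f'\cdot\beta$ for some $f'$, in which
case the value is $f\cdot b'$. But then precomposition with $\eta_B$ gives
$f=f'$, so $f$ is a homomorphism by \eqref{eq:hom}, and $f\cdot b'=f\cdot b$.

We have shown that $T\beta\cdot z=\eta_B\cdot b'$ and
$\mu_B\cdot z=\eta_B\cdot b$. Consequently
$b'=\beta\cdot T\beta\cdot z=\beta\cdot\mu_B\cdot z=b$.
\end{proof}

\begin{lem}\label{lem:low}
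Let $(S,\sigma)$ be an algebra with a family of low homomorphisms
$h_i\colon S\to A$ $(i\in I)$ that is jointly monic in $\D$. If some
homomorphism $g\colon S\to A$ is not low, then $I$ is empty and $g$ is
invertible.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the projections of $S\times A$. Since $g$ is not low, we can
define $x\colon S\times A\to TS$ by
\[
  \pi_g\cdot x=q,\qquad\pi_f\cdot x=f\cdot p\quad(f\ne g).
\]
Each $h_i$ differs from $g$, so \eqref{eq:hom} gives
$h_i\cdot\sigma\cdot x=\pi_{h_i}\cdot x=h_i\cdot p$. Hence $\sigma\cdot x=p$,
and
\[
  g\cdot p=g\cdot\sigma\cdot x=\pi_g\cdot x=q.
\]
Precomposing with $\langle\id,f\rangle$ shows that $g=f$ for every morphism
$f\colon S\to A$. Thus $I$ is empty, and $\pi_g\colon TS\to A$ is invertible.
Since $g\cdot\sigma=\pi_g$, the split epimorphism $\sigma$ is monic. Therefore
$\sigma$ and $g$ are invertible.
\end{proof}

\begin{prop}\label{prop:separation}
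In Construction~\ref{con:monad}, suppose that $A$ is nontrivial and $m$ is not
invertible. Then
\[
  \V=\{\,B\in\DfT\mid\text{every homomorphism $B\to A$ is low}\,\}
\]
is a pseudovariety that contains $K$ but not $A$.
\end{prop}

\begin{proof}
We have $A\notin\V$ because $\id_A$ is not low. Lemma~\ref{lem:low}, applied to
the one-member family $m$, shows that $K\in\V$.

(1) \emph{Quotients.} Let $e\colon B\epito B'$ be a quotient algebra with
$B\in\V$, and let $h\colon B'\to A$ be a homomorphism. Then $h\cdot e$
factorizes through $m$. By diagonal fill-in in $\Df$, so does $h$.

(2) \emph{Finite products and subalgebras.} Let
$s\colon S\monoto B_1\times\dots\times B_n$ be a subalgebra, where $n\ge0$ and
all $B_j$ lie in $\V$. It suffices to prove $S\in\V$. Consider the family of
all homomorphisms $h\cdot\mathrm{pr}_j\cdot s$, where $1\le j\le n$ and
$h\colon B_j\to A$ is a homomorphism. Its members are low, and it is jointly
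monic by Lemma~\ref{lem:separate}.

Suppose that $S\notin\V$. By Lemma~\ref{lem:low}, the family is empty and
$S\cong A$. Since the empty family is jointly monic, any two parallel morphisms
into $A$ are equal. So every morphism $B_j\to A$ is a homomorphism, and hence
there is no such morphism. This means that $TB_j$ is terminal, and so is its
retract $B_j$. Thus $s$ makes $S\cong A$ a subobject of $1$, contrary to the
nontriviality of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2). Quotients are covers, so every class presentable by
profinite equations is a pseudovariety by Theorem~\ref{thm:general}. For the
converse it suffices, by the same theorem, to show that each pseudovariety $\V$
is closed under covers. Let a homomorphism $h\colon B\to A$ with $B\in\V$ be a
cover. If $A$ is trivial, it is a subalgebra of the empty product. Otherwise
$h\in\E$ by Lemma~\ref{lem:covers}. In both cases $A\in\V$.

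(2)$\Rightarrow$(1). Suppose that $\E$ is not almost stable. By
Lemma~\ref{lem:covers} there is a cover $h\notin\E$ with nontrivial codomain
$A$. Factorize it as $h=m\cdot e$ with $e\in\E$ and $m\colon K\monoto A$. Then
$m$ is not invertible, and it is a cover by cancellation. For the monad of
Construction~\ref{con:monad}, $m$ is a homomorphism. The pseudovariety of
Proposition~\ref{prop:separation} is therefore not closed under covers. By
Theorem~\ref{thm:general}, it is not presentable by profinite equations.
\end{proof}

The monad used for necessity need not preserve quotients. We do not claim that
almost stability is necessary if (2) is restricted to monads that do.

\begin{rem}\label{rem:compare}
Let us derive the nontrivial direction of \cite[Thm.~4.20]{ACMU}. In the
setting of that paper, assume (H1) and (H3). Then $\E$ is stable by
Example~\ref{ex:stable}(1). For a projective object $P$ of $\D$, the
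restriction of $\D(P,-)$ to $\Df$ defines a weakly projective object
$\widehat P$. A quotient $q\colon P\epito A$ with $A$ finite gives a pro-cover
$\widehat P\to A$, since every morphism $B\to A$ through which $q$ factorizes
is a quotient. We may thus take these objects $\widehat P$ as the class $\Var$.
By Theorems~\ref{thm:main} and~\ref{thm:general} and Lemma~\ref{lem:dense},
every pseudovariety is presented by equations
\[
  F\widehat P\to Q\qquad
  \text{with $P$ projective and with underlying morphism in $\hatE$.}
\]
So far (H2) has not been used. Now $\Pro\DfT$ is a full subcategory of the
category of $\hatT$-algebras, in which $F\widehat P$ is the free algebra on
$\widehat P$ \cite[Rem.~4.8, Prop.~4.17]{ACMU}. Under (H2), the object
$\widehat P$ is $\hatE$-projective \cite[Prop.~3.21]{ACMU}, and hence so is
this free algebra. The above equations are then $\hatT$-equations in the sense
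of \cite[Def.~4.19]{ACMU}, that is, $\hatE$-quotients of projective
$\hatT$-algebras.
\end{rem}

The next two examples show that Definition~\ref{def:equation} has to depart
from \cite{ACMU} in both of the ways that it does.

\begin{expl}[Projective variables do not suffice]\label{ex:nominal}
Let $\At$ be a countably infinite set and $\Perm\At$ its group of finite
permutations. Let $\D$ be the category of all $\Perm\At$-sets and $\Df$ that of
orbit-finite nominal sets \cite{Pitts}, with surjections and injections. Let
$\MT$ be the identity monad, so that $\hatT$ is the identity as well. Then (H1)
and (H3) hold. We show that every $\hatE$-projective object $X$ of $\Pro\Df$
has a morphism to $\emptyset$.

For a finite subset $L$ of $\Pro\Df(X,\At)$, put
\[
  B_L=\{\,(a,c)\in\At^L\times\At\mid c\ne a_f\text{ for all }f\in L\,\}.
\]
The projections $B_L\to\At^L$ are surjective and form a codirected diagram
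under restriction. Its limit $e\colon B\to P$ lies in $\hatE$. The morphisms
$\langle f\rangle_{f\in L}\colon X\to\At^L$ induce a morphism $X\to P$, which
lifts along $e$ to some $y\colon X\to B$. Let $f\colon X\to\At$ be the
component of $y$ at $B_\emptyset=\At$. Both coordinates of the component
$X\to B_{\{f\}}\subseteq\At\times\At$ of $y$ equal $f$. So this component
factorizes through the equalizer of the two coordinate maps on $B_{\{f\}}$,
which is $\emptyset$.

It follows that $X$ has exactly one morphism to each finite object $A$, since
every such morphism factorizes through $A\times\emptyset=\emptyset$. Now let
$X\to Q$ be a cofiltered limit of surjections $X_i\to Q_i$. By (P3) some $X_i$
is empty. Then $Q_i$ is empty, so $Q$ has a morphism to every finite object.
Thus every finite object satisfies every equation in the sense of \cite{ACMU}.
However, the finite sets with trivial action form a proper pseudovariety.

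The argument involves $\Df$ alone. Hence no other choice of $\D$ brings
orbit-finite nominal sets within the scope of \cite[Thm.~4.20]{ACMU}.
\end{expl}

\begin{expl}[Quotients do not suffice]\label{ex:partial}
Let $\D$ be the category of sets $A$ with a unary relation $P_A$, with
surjections and embeddings, and let $\Df$ consist of the finite ones. Here (H1)
and (H2) hold. Consider the monad $T(A,P_A)=(A+P_A,P_A)$, where the relation
lies in the left summand. Its algebras are the objects of $\D$ with an
operation $g\colon P_A\to A$. The finite algebras with $P_A=A$ form a
pseudovariety $\V$. It contains $B=\{0,1\}$ with $P_B=B$ and $g(x)=1-x$, but
not $C=\{0\}$ with $P_C=\emptyset$. The inclusion $j\colon C\to B$ is a
homomorphism.

Let $B$ satisfy an equation $e\colon FX\to Q$ whose underlying morphism lies in
$\hatE$ and is therefore epic \cite[Prop.~3.17]{ACMU}. Given $u\colon FX\to C$,
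write $j\cdot u=v\cdot e$. The underlying morphism of $v\cdot e$ is constant
with value $0$, hence so is that of $v$. By (P2) and (P3), $v$ factorizes
through a homomorphism $v'\colon Q'\to B$ of finite algebras that is constant
with value $0$. An element $x\in P_{Q'}$ would give $0=v'(g(x))=g(v'(x))=1$. So
$P_{Q'}$ is empty and $v'$ factorizes through $j$. Since $j$ is monic, $u$
factorizes through $e$. Thus $C$ satisfies $e$, and equations of this kind
cannot present $\V$.
\end{expl}

\section{Profinite Terms and Implicit Operations}\label{sec:terms}

It remains to give equations a more familiar form. In \cite[Thm.~5.14]{ACMU}
they are reduced to pairs of terms, assuming that $\D$ is cocomplete and has a
finite dense set of projectives. If terms are understood as generalized
elements, regularity of $\Df$ is enough.

\begin{defn}
A \emph{profinite term} over a weakly projective object $X$ is a morphism
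$t\colon Y\to\widehat TX$ of $\Pro\Df$. For a finite algebra $A$ and
$a\colon X\to A$, let $a^+\colon\widehat TX\to A$ be the underlying morphism of
$a^\#$. Given parallel terms $s$ and $t$, the algebra $A$ \emph{satisfies}
$s=t$ if $a^+\cdot s=a^+\cdot t$ for all $a\colon X\to A$.
\end{defn}

\begin{thm}
Let $\Df$ be regular, let $\E$ be its class of regular epimorphisms, and let
$\MT$ have images. Then the pseudovarieties are precisely the classes
presentable by equations between profinite terms.
\end{thm}

\begin{proof}
We have $(h\cdot a)^+=h\cdot a^+$ for homomorphisms $h$. Hence the algebras
satisfying $s=t$ are closed under finite products and subalgebras and, by weak
projectivity of $X$, under quotients.

For the converse, by Theorem~\ref{thm:main} it suffices to replace a profinite
equation $e\colon FX\to Q$ by an equivalent pair of terms. The system $(\E,\M)$
lifts to a stable (strong epi, mono) factorization system on $\DfT$. So each
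homomorphism in $\E$ is the coequalizer in $\DfT$ of its kernel pair
\cite[A1.3.4]{Johnstone}. By Lemma~\ref{lem:dense}, $e$ is a codirected limit
of such homomorphisms $e_i\colon Y_i\epito Q_i$. Let
$s_i,t_i\colon R_i\to Y_i$ be their kernel pairs, and let
$s,t\colon R\to\widehat TX$ be the limit of these pairs in $\Pro\Df$.

If $a^\#$ factorizes through $e$, then $a^+\cdot s=a^+\cdot t$. Conversely,
suppose that $a^+\cdot s=a^+\cdot t$. By (P3), $a^\#$ is induced by a
homomorphism $u\colon Y_i\to A$, and we can choose $i$ so that
$u\cdot s_i=u\cdot t_i$. Then $u$ factorizes through $e_i$, and so $a^\#$
factorizes through $e$.
\end{proof}

For concrete structures one wants terms that take finitely many elements as
arguments and return an element. We obtain these by a direct argument. It is
the classical compactness proof, applied to orbits instead of elements.

\begin{assumption}\label{asm:concrete}
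Fix a group $G$ and a possibly infinite set $\Sigma$ of relation symbols, which
contains equality and whose arities are positive and bounded. A
\emph{$G$-structure} is a $G$-set with a $G$-invariant relation for each
symbol. Morphisms are the equivariant maps preserving the relations. For the
rest of the paper:
\begin{enumerate}
\item $\D$ is a full subcategory of the category of $G$-structures;
\item the objects of $\Df$ have finitely many orbits, and $\Df$ is closed in
  the category of $G$-structures under finite products and substructures
  (invariant subsets with the induced relations);
\item $(\E,\M)$ is the system of surjections and embeddings, and $T$ preserves
  surjections.
\end{enumerate}
\end{assumption}

\begin{defn}
An $n$-ary \emph{implicit operation} is a family of maps $t_A\colon A^n\to A$,
one for each finite algebra, that is preserved by all homomorphisms. Let $\U$
be an ultrafilter on the set $\Sigma_k$ of $k$-ary symbols. For a $k$-tuple $x$
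in a $G$-structure put
\[
  r_\U(x)\quad\text{iff}\quad\{\,r\in\Sigma_k\mid r(x)\,\}\in\U.
\]
An \emph{implicit formula} is an expression $r_\U(t_1,\dots,t_k)$, where the
$t_i$ are implicit operations of a common finite arity $n$. A finite algebra
$A$ \emph{satisfies} it if $r_\U(t_{1,A}(a),\dots,t_{k,A}(a))$ holds for all
$a\in A^n$.
\end{defn}

If $\Sigma$ is finite, the relations $r_\U$ are just those of $\Sigma$.

\begin{thm}\label{thm:implicit}
Suppose that either
\begin{enumerate}
\item[\textup{(a)}] every object of $\Df$ has finitely many elements, or
\item[\textup{(b)}] up to isomorphism there are only countably many finite
  algebras, and each is countable.
\end{enumerate}
Then the pseudovarieties are precisely the classes presentable by implicit
formulas.
\end{thm}

\begin{proof}
The relation $r_\U$ is preserved by morphisms and reflected by embeddings. It
holds in a finite product iff it holds in each factor. Moreover, tuples lift
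along surjections. Hence implicit formulas present pseudovarieties.

Conversely, let $\V$ be a pseudovariety and $A\notin\V$ a finite algebra. We
construct a formula that holds in $\V$ and fails in $A$. The algebra $A$ is
nonempty, since otherwise it would be a subalgebra of $1$. Choose $a\in A^n$
meeting every orbit of $A$.

(1) \emph{Generated algebras.} A substructure $i\colon S\monoto C$ of a finite
algebra $(C,\gamma)$ is a subalgebra iff $\gamma\cdot Ti$ takes its values in
$S$. So intersections of subalgebras are subalgebras. Preimages of subalgebras
under homomorphisms are subalgebras, and so are images, because $T$ preserves
surjections. Thus every $c\in C^n$ generates a subalgebra $\langle c\rangle$,
and a homomorphism $h$ maps it onto $\langle h(c)\rangle$.

Let $J$ be a set of representatives, including $(A,a)$, of the pairs $(C,c)$
with $C=\langle c\rangle$. We write $C$ for $(C,c)$. Put $C\ge C'$ if some
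homomorphism sends $c$ to $c'$. This homomorphism is unique and surjective. The
poset $J$ is directed: an upper bound $C\vee C'$ is the subalgebra of
$C\times C'$ generated by the pairs $(c_i,c_i')$. The subset $J_\V$ of algebras
in $\V$ is nonempty and directed as well.

Every compatible family $(t_C\in C)_{C\in J}$ defines an $n$-ary implicit
operation, whose value at a tuple $c$ is $t_{\langle c\rangle}$. We shall use
the following fact.
\begin{enumerate}
\item[$(*)$] If nonempty sets $O_C\subseteq C^k$ $(C\in J)$ are mapped onto one
  another by the connecting maps, then each element of each $O_C$ extends to a
  compatible family in these sets.
\end{enumerate}
In case (a), this is compactness for inverse systems of finite sets. In case
(b), $J$ is countable. It then has a cofinal increasing sequence starting at
any given index, and we lift along this sequence.

(2) \emph{Separating $A$ from one algebra.} Let $B\in J_\V$, and let
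$p\colon B\vee A\to B$ and $q\colon B\vee A\to A$ be the projections. We claim
that there are a symbol $r_B\in\Sigma$ and a tuple $x$ in $B\vee A$ such that
$r_B(p(x))$ holds and $r_B(q(x))$ fails. Suppose not. Since $\Sigma$ contains
equality and $p$ is surjective, we then have $q=h\cdot p$ for a morphism
$h\colon B\to A$ of $G$-structures. It is a homomorphism because $Tp$ is
surjective, and it is surjective because $q$ is. This contradicts $A\notin\V$.

By $(*)$, the tuple $x$ extends to a compatible family of tuples
$(x_{B,C})_{C\in J}$. Homomorphisms preserve $r_B$, so
\begin{equation}\label{eq:witness}
  r_B(x_{B,C})\text{ holds for all }C\le B,
  \qquad r_B(x_{B,A})\text{ fails.}
\end{equation}

(3) \emph{Passing to the limit.} Choose an ultrafilter on $J_\V$ containing all
the sets $\{B\mid B\ge C\}$ with $C\in J_\V$. ``Almost all'' refers to this
ultrafilter. Since arities are bounded, almost all $r_B$ have the same arity
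$k$. Then
\[
  \U=\{\,R\subseteq\Sigma_k\mid r_B\in R\text{ for almost all }B\,\}
\]
is an ultrafilter on $\Sigma_k$. For each $C\in J$, the power $C^k$ lies in
$\Df$ and so has finitely many orbits. Exactly one orbit $O_C$ therefore
contains $x_{B,C}$ for almost all $B$. For $C\ge C'$, the connecting map is
equivariant and sends $x_{B,C}$ to $x_{B,C'}$, so it maps $O_C$ onto $O_{C'}$.
By $(*)$ there is a compatible family $(t_C\in O_C)_{C\in J}$. Its components
are implicit operations $t_1,\dots,t_k$.

Relations are invariant under $G$. Hence, for each fixed $C\in J$,
\[
  r_B(t_C)\iff r_B(x_{B,C})\qquad\text{for almost all }B.
\]
By \eqref{eq:witness}, $r_\U(t_C)$ holds for all $C\in J_\V$ and fails for
$C=A$. Every $n$-tuple in an algebra of $\V$ generates a member of $J_\V$.
Therefore $r_\U(t_1,\dots,t_k)$ holds in $\V$ and fails in $A$.
\end{proof}

\begin{cor}\label{cor:nominal}
A class of orbit-finite nominal monoids is closed under finite products,
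equivariant submonoids and arbitrary equivariant quotients iff it is
presentable by equations $s=t$ between implicit operations.
\end{cor}

\begin{proof}
Take $G=\Perm\At$ and $\Sigma=\{=\}$, let $\D$ be the category of nominal sets,
and let $TX=X^*$. Up to isomorphism there are countably many orbit-finite
nominal sets. Each is countable, and there are only finitely many equivariant
maps between any two of them. So case (b) of Theorem~\ref{thm:implicit}
applies.
\end{proof}

\begin{expl}
For an injection $\iota\colon\At\to\At$, put $\iota x=\pi\cdot x$, where $\pi$
is any finite permutation that agrees with $\iota$ on the support of $x$. This
is a unary implicit operation. If $\iota$ and $\iota'$ have disjoint images,
the equation
\[
  (\iota x)(\iota'y)=(\iota'y)(\iota x)
\]
presents the monoids in which any two elements with disjoint supports commute.
\end{expl}

\begin{cor}
Let $\MT$ be a monad preserving surjections on the category of extended metric
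spaces and nonexpansive maps. A class of $\MT$-algebras with finitely many
points is a pseudovariety iff it is presentable by conditions
\[
  d(s,t)\le\varepsilon\quad(0\le\varepsilon<\infty)
  \qquad\text{and}\qquad
  d(s,t)<\varepsilon\quad(0<\varepsilon\le\infty)
\]
on implicit operations $s$ and $t$.
\end{cor}

\begin{proof}
Apply case (a) of Theorem~\ref{thm:implicit} with trivial $G$ and with the
relations $d(x,y)\le\varepsilon$ for $\varepsilon\in[0,\infty)$. For an
ultrafilter $\U$ on $[0,\infty)$, the relation $r_\U(x,y)$ says that $d(x,y)$
belongs to $\{\,\delta\in[0,\infty]\mid[\delta,\infty)\in\U\,\}$. This set is
downward closed and contains $0$ but not $\infty$. So it is $[0,\varepsilon]$
or $[0,\varepsilon)$, with $\varepsilon$ in the stated range. All these sets
occur: the former for the principal ultrafilter at $\varepsilon$, the latter
for any ultrafilter containing the intervals $(\delta,\varepsilon)$ with
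$0\le\delta<\varepsilon$.
\end{proof}

\begin{rem}
The variety theorem of Mardare, Panangaden and Plotkin~\cite{MPP} uses only
non-strict bounds. For finite algebras the strict ones are needed, already for
the identity monad. Its implicit operations are the projections, because
$A\mapsto A^n$ is represented by $n$ points at mutual distance $\infty$. The
finite spaces with all distances below $1$ form a pseudovariety. Every
non-strict condition valid in it also holds for two points at distance $1$.
\end{rem}

\end{document}
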